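\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}

\title{Scarf's algorithm beyond stable marriages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faenza, He and Sethuraman proved that Scarf's algorithm finds a stable marriage in polynomial time when it is given one specially designed ordinal matrix. We extend their theorem in two directions. On every graph with $m$ edges, bipartite or not, and for every ordinal matrix consistent with the preferences, an explicit pivoting rule stops after $O(m^3)$ iterations. On every network hypergraph with $n$ agents and $m$ edges, a suitable consistent matrix and a lexicographic rule give at most $n+m$ iterations. Neither hypothesis on the matrix can be dropped, whatever the pivoting rule. Without consistency, the algorithm can need exponentially many iterations on the bipartite matching polytope, where finding a dominating vertex is PPAD-complete. With an arbitrary consistent matrix, it can need $2^{\Omega(\sqrt n)}$ iterations on interval hypergraphs.
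\end{abstract}

\section{Introduction}

Scarf's lemma~\cite{Scarf} proves the existence of stable outcomes in many markets at once, and it comes with a pivoting algorithm that finds them. The general problem solved by this algorithm is PPAD-complete~\cite{Kintali}, so a polynomial bound can be expected only for structured inputs. Faenza, He and Sethuraman~\cite{FHS} gave the first such bound, for the marriage model of Gale and Shapley~\cite{GS}. Their theorem concerns a bipartite graph and one particular ordinal matrix. A second bound, for arborescence hypergraphs and again for a particular matrix, is due to Chandrasekaran, Faenza, He and Sethuraman~\cite{CFHS}.

These works leave three questions.
\begin{enumerate}
\item Is the algorithm polynomial on all graphs, that is, for matching games? This was asked by Bir\'o and Fleiner~\cite{BF16}, and~\cite{FHS} settles the bipartite case.
\item Is it polynomial on network hypergraphs, a class containing both bipartite graphs and arborescence hypergraphs? This is left open in~\cite{CFHS} and again in~\cite{CK}.
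\item Is it polynomial on the bipartite matching polytope for every ordinal matrix? This is asked in the concluding section of~\cite{FHS}.
\end{enumerate}
We answer the first two questions positively and the third negatively.

\subsection{Scarf's Lemma and Applications}\label{sec:defs}

Let $H=(V,E)$ be a hypergraph on a set $V=[n]$ of \emph{agents}, with $m\ge1$ edges. Each agent $v$ also has a \emph{loop} $\ell_v=\{v\}$, which is not counted in $E$. Loops and edges are called \emph{columns}. Agent $v$ has a strict order $\succ_v$ on the columns containing $v$, in which $\ell_v$ is last. Let $A$ be the agent--column incidence matrix. For a positive vector $b$, the \emph{matching polytope} is $\{x\ge0:Ax=b\}$. Unless we say otherwise, $b=\mathbf 1$.

A real matrix $C=(c_{v,j})$ of the same shape as $A$ is \emph{ordinal} if each row has distinct entries and $c_{v,\ell_v}<c_{v,e}<c_{v,\ell_w}$ for all $e\in E$ and $w\neq v$. Only the order within each row matters. The \emph{utility vector} $u$ of a set $D$ of columns is given by $u_v=\min_{j\in D}c_{v,j}$, and row $v$ \emph{dominates} column $j$ if $c_{v,j}\le u_v$. A set of $n$ columns is an \emph{ordinal basis} if every column is dominated by some row. A feasible basis of the polytope that is also an ordinal basis is called \emph{dominating}, and so is its vertex. Scarf's lemma states that a dominating basis exists.

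\paragraph{Scarf's algorithm.}
A \emph{state} is a pair $(B,D)$, where $B$ is a feasible basis, $D$ is an ordinal basis, and $B\setminus D=\{\ell_1\}$. The column in $D\setminus B$ is the \emph{entering column}. Initially $B$ consists of the loops, and $D$ consists of $\ell_2,\dots,\ell_n$ and the edge with the largest entry in row~$1$. An \emph{iteration} has two steps.
\begin{enumerate}
\item \emph{Cardinal pivot.} The entering column is added to $B$, and a column $f$ leaves by the ratio test of the simplex method. If $f=\ell_1$, the algorithm stops.
\item \emph{Ordinal pivot.} The column $f$ is replaced in $D$ by the unique other column that yields an ordinal basis. If this column is $\ell_1$, the algorithm stops.
\end{enumerate}
At termination $B=D$ is dominating. The only freedom is the way ties are broken in the ratio test, and a \emph{pivoting rule} specifies this.

\begin{definition}
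An ordinal matrix is \emph{consistent} if, in each row $v$, the entries of the columns containing $v$ increase with the preference of $v$ and are smaller than all other entries of that row.\footnote{This is the condition used in~\cite{AF}. The definition in~\cite{FHS} is phrased by comparing entries of different rows, but the proofs there use the form given here.}
\end{definition}

For consistent $C$, every dominating vertex is a fractional stable matching~\cite{AF}. On a graph it is half-integral and gives a stable partition in the sense of Tan~\cite{Tan}. If $A$ is totally unimodular, it is a stable matching.

We call $H$ a \emph{network hypergraph} if its agents are the arcs of an oriented tree and each edge is the arc set of a directed path. Then $A$ is totally unimodular~\cite{Schrijver}. Bipartite graphs arise from stars, \emph{arborescence hypergraphs} from arborescences, and \emph{interval hypergraphs} from directed paths.

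\subsection{Our Contributions}

\paragraph{Polynomiality on All Graphs.}
Our first theorem removes both the bipartiteness and the special matrix from the main theorem of~\cite{FHS}. It also allows capacities.

\begin{theorem}\label{thm:graph}
There is a pivoting rule, computable in polynomial time, with the following property. For every graph with $m$ edges, all preferences, every consistent matrix $C$ and every positive integer vector $b$, Scarf's algorithm stops after $O(\|b\|_\infty\, m^3)$ iterations. In particular, it finds a stable partition of a roommates instance in $O(m^3)$ iterations.
\end{theorem}

\paragraph{Polynomiality on Network Hypergraphs.}
Our second theorem contains the main theorems of both~\cite{FHS} and~\cite{CFHS}; see Remark~\ref{rem:special}.

\begin{theorem}\label{thm:network}
For every network hypergraph with $n$ agents and $m$ edges, and all preferences, there are a numbering of the agents and a consistent matrix $C$ for which Scarf's algorithm finds a stable matching in at most $n+m$ iterations. The numbering depends only on the tree, and $C$ is obtained by sorting the edges. The pivoting rule is the lexicographic rule given by the perturbation $b_v=1-2^{-v}$.
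\end{theorem}

\paragraph{Limits of Scarf's Algorithm.}
It is natural to hope for Theorem~\ref{thm:graph} without consistency, or for Theorem~\ref{thm:network} with an arbitrary consistent matrix. Both statements are false.

\begin{theorem}\label{thm:arbitrary}
Consider the matching polytope of a bipartite graph and an arbitrary ordinal matrix.
\begin{enumerate}
\item[(i)] There are instances with $n$ agents on which Scarf's algorithm needs $2^{\Omega(n)}$ iterations under every pivoting rule.
\item[(ii)] Finding a dominating vertex is PPAD-complete.
\end{enumerate}
Both statements hold for complete bipartite graphs. They also hold for graphs of maximum degree one, whose matching polytopes are cubes.
\end{theorem}

\begin{theorem}\label{thm:interval}
For infinitely many $n$ there are an interval hypergraph with $n$ agents and $O(n^2)$ edges, preferences, and a consistent matrix on which Scarf's algorithm needs $2^{\Omega(\sqrt n)}$ iterations under every pivoting rule.
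\end{theorem}

\subsection{Related Literature}

The closest works are~\cite{FHS} and~\cite{CFHS}. From the first we take the description of ordinal bases by disliked edges, and the idea of expressing a pivoting rule as a perturbation. The matrix in Theorem~\ref{thm:network} has the block form used in both papers. What is new is the order of the blocks and the perturbation.

The stable outcomes in Theorems~\ref{thm:graph} and~\ref{thm:network} were already known to be computable in polynomial time by other methods. For roommates, see Tan~\cite{Tan} and Tan and Hsueh~\cite{TH}. Our analysis is guided by their proposal sequences and by the theory of rotations~\cite{GI}. With capacities, a related incremental algorithm is not polynomial on general graphs~\cite{BF10}. For network hypergraphs, Chandrasekaran and Kalathur~\cite{CK} obtained a polynomial algorithm through the kernel algorithm of~\cite{PIM}. The idea of solving a marriage instance at each node of the tree goes back to Durand de G\'evigney et al.~\cite{DMPRR}. None of these algorithms is Scarf's.

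Exponentially long runs of Scarf's algorithm are known for other polytopes~\cite{EGG}. Cs\'aji~\cite{Csaji} recently proved that finding a stable matching is PPAD-complete in unimodular hypergraphs, and also in network hypergraphs with capacities. So Theorem~\ref{thm:network} is unlikely to extend in either of these directions. Like him, we reduce from the \textsc{Pure-Circuit} problem of Deligkas et al.~\cite{DFHM}. In his instances the matrix is consistent and the polytope encodes the circuit. In ours the polytope is a cube and the circuit is encoded in $C$ alone. Our long runs use repeated doubling, a familiar device in lower bounds for pivoting and augmenting algorithms~\cite{Zadeh}.

\section{Technical Overview}

\subsection{Polynomiality on All Graphs}
For a consistent matrix, the algorithm inserts the edges one at a time, in the order given by row~$1$. Every agent points to its worst column in the current bases. On a graph, the value of the edge being inserted never decreases, so the task is to bound the number of iterations during which this value is constant. Our rule follows the pointers from the two ends of the new edge and removes the first pointer that blocks progress. Utilities are not monotone under this rule. We show, however, that once an agent has been reached in this way, it never falls back behind the position it had at that moment, for as long as the value of the new edge is unchanged.

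\subsection{Polynomiality on Network Hypergraphs}
We root the tree and insert the edges from the leaves upwards. At each node, the child arcs form a bipartite market. The side that can continue a path through the parent arc makes the proposals, and the parent arc has a smaller perturbed capacity than the arcs below it. As a result, the basis found at a node remains feasible whatever later passes through the parent arc. Each node is therefore processed once.

\subsection{Limits of Scarf's Algorithm}
The utility vectors along a run can be joined into a continuous curve. We choose $C$ so that every point of the curve satisfies a circuit of threshold gates. A circuit with $2L$ gates then forces one signal to oscillate $2^L$ times while the utility of row~$1$ falls to zero. The argument does not depend on how ties are broken.

\section{Review of Scarf's Algorithm}

In a state $(B,D)$, put $U=B\cup D$ and let $x$ be the vertex of $B$. The vectors supported on $U$ and annihilated by $A$ form a line. Let $d$ be such a vector that is positive on the entering column. The \emph{candidates} to leave are the columns $j$ with $d_j<0$ that minimize $x_j/|d_j|$. The cardinal pivot moves $x$ in the direction $d$ by this minimum ratio. It is \emph{degenerate} if the ratio is zero.

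Row $v$ \emph{dislikes} the column of $D$ that attains $u_v$. We use the following facts from~\cite{Scarf}, which are also reviewed in~\cite[Section~3]{FHS}.

\begin{lemma}\label{lem:scarf}
Disliking is a bijection between the rows and the columns of an ordinal basis $D$. Let row $v$ dislike $f$, and suppose that $D-f$ contains an edge. Let $g$ be the column of $D-f$ with the smallest entry in row $v$, and let $w$ be the row that dislikes $g$ in $D$. There is a unique $j\ne f$ such that $D-f+j$ is an ordinal basis. In that basis $v$ dislikes $g$, and $w$ dislikes $j$, with $c_{w,j}<c_{w,g}$. Every other row dislikes the same column as in $D$.
\end{lemma}

\section{Additional Facts and Notation}\label{sec:pointers}

In this section $H$ is any hypergraph and $C$ is consistent. Fix a state. A loop of $D$ is disliked by its own agent, so row~$1$ dislikes an edge. We call it the \emph{active edge} $e^*$. The \emph{pointer} $p(v)$ of an agent $v\neq1$ is the column it dislikes, and $p(1)=\ell_1$. Let
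\[
F=\{\ell_1\}\cup\{j: c_{1,j}>c_{1,e^*}\}.
\]
Then $p$ is injective, $p(V)\subseteq F$, and $U$ is the disjoint union of $p(V)$ and $\{e^*\}$. Moreover:
\begin{enumerate}
\item[(S1)] $p(v)$ contains $v$, and it is the worst column for $v$ among those of $U$ that contain $v$.
\item[(S2)] Every $j\in F$ contains an agent $v$ with $j\preceq_v p(v)$.
\end{enumerate}
Indeed, an agent $v\ne1$ lies in some column of $B-\ell_1\subseteq D$, so consistency gives (S1). A column of $F-\ell_1$ is dominated by some row $v\ne1$, and consistency then gives (S2).

Suppose the leaving column is $p(v)$ with $v\ne1$. Since $U-p(v)$ is a basis, some column in it contains $v$. Let $g$ be the worst such column for $v$. By Lemma~\ref{lem:scarf}, the ordinal pivot has one of two types.
\begin{enumerate}
\item[(E)] $g=e^*$. The pointer of $v$ becomes $e^*$. Either the algorithm stops, or the entering column is a new active edge with a smaller entry in row~$1$.
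\item[(P)] $g=p(w)$ for some $w\ne v,1$. The pointer of $v$ becomes $g$. The pointer of $w$ becomes a column that is worse for $w$ than $g$, and this is the new entering column. The active edge stays the same.
\end{enumerate}
No other pointer changes. A \emph{phase} is a maximal sequence of consecutive states with the same active edge. In Sections~\ref{sec:graph} and~\ref{sec:network} the active edge will never leave. Thus there are at most $m$ phases, and in the first state of each phase the entering column is $e^*$.

\section{Polynomiality of Scarf's Algorithm on Graphs}\label{sec:graph}

Let $H$ be a graph, let $C$ be consistent, and let $b$ be a positive integer vector. The two ends of $e^*$ are the \emph{sources}. If $p(v)$ is an edge, let $\nu(v)$ be its other end. Paths, cycles and distances in this section refer to the digraph with arcs $(v,\nu(v))$.

\subsection{Cardinal Pivots}

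Let $T_v$ be the set of agents from which $v$ can be reached, including $v$. Put $\sigma^v_y=(-1)^{\dist(y,v)}$ for $y\in T_v$, and $\sigma^v_y=0$ otherwise. For a column $j$, write $\sigma^v(j)=\sum_{y\in j}\sigma^v_y$. Then $\sigma^v(p(y))=0$ for all $y\neq v$. Also, $\sigma^v(p(v))$ is $0$ if $v$ lies on an even cycle, $2$ if it lies on an odd cycle, and $1$ otherwise. Multiplying $Ad=0$ by $\sigma^v$ gives
\begin{equation}\label{eq:sign}
\sigma^v(p(v))\,d_{p(v)}=-\sigma^v(e^*)\,d_{e^*}.
\end{equation}

A state is \emph{singular} if there is an even cycle, and \emph{regular} otherwise. In a singular state, $d$ is supported on the pointers of the even cycle and alternates in sign along it, so $d_{e^*}=0$. In a regular state, \eqref{eq:sign} shows that $d_{e^*}\neq0$. An agent $v$ is \emph{decreasing} if $d_{p(v)}<0$.

\begin{lemma}\label{lem:orient}
Under any pivoting rule, the following hold.
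\begin{enumerate}
\item[(i)] In every regular state, $d_{e^*}>0$. Hence $e^*$ never leaves, and $x_{e^*}$ does not decrease during a phase.
\item[(ii)] If $v$ is decreasing, then $\sigma^v(e^*)>0$. In particular, a source that reaches $v$ is at even distance from it. In a regular state, $\sigma^v(e^*)>0$ implies that $v$ is decreasing.
\item[(iii)] At most $m$ consecutive states are singular.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction. In a regular state, (ii) follows from (i) and~\eqref{eq:sign}. In the first state of a phase $e^*$ is entering, so $d_{e^*}>0$ and the state is regular.

Consider a pivot of type (P), with $v,w$ as in Section~\ref{sec:pointers}. Let $\sigma$ be the vector $\sigma^v$ before the pivot, so that $\sigma(e^*)>0$ and $\sigma_w=-1$. The pointers of $T_v-v$ form a spanning tree of $T_v$ directed towards $v$. The pivot reverses the arc $(w,v)$ of this tree, which directs the tree towards $w$. No pointer outside $T_v$ changes. Using primes for the new state, we get $T'_w=T_v$ and $\sigma'^w=-\sigma$. Equation~\eqref{eq:sign} for $w$ now reads
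\[
\sigma'^w(p'(w))\,d'_{p'(w)}=\sigma(e^*)\,d'_{e^*}.
\]
Since $p'(w)$ is entering, the left side is nonnegative. This gives (i).

If the new state is singular, its even cycle contains $w$, because $d'_{p'(w)}>0$. The decreasing agents $y$ are the agents of this cycle at odd distance from $w$. As the cycle is even, each of them has $\sigma'^y=-\sigma'^w=\sigma$. This gives (ii).

The last step also shows that, in a sequence of consecutive singular states, all decreasing agents $y$ have the same vector $\sigma^y=\sigma$. During this sequence only agents with $\sigma=1$ lose their pointer in a cardinal pivot, and their pointers only improve. Each leaving column is an edge with exactly one end at which $\sigma=1$. So no edge leaves twice, which gives (iii).
\end{proof}

\subsection{The Pivoting Rule}

\begin{definition}
The \emph{trail} from a source $s$ is the longest sequence $s=y_0,y_1,\dots,y_h$ of distinct agents such that $y_{i+1}=\nu(y_i)$ for all $i<h$, and $x_{p(y_i)}>0$ for all even $i<h$. The agent $y_i$ is in \emph{position} $i$.
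\end{definition}

\noindent\textbf{Rule.} \emph{If some candidate is the pointer of the last agent of one of the two trails, let such a candidate leave. Otherwise, let any candidate leave.}

\begin{lemma}\label{lem:rule}
If the state is regular and the pivot is degenerate, then the first case of the rule applies.
\end{lemma}

\begin{proof}
Let $p(v)$ be a candidate, so $v$ is decreasing and $x_{p(v)}=0$. By Lemma~\ref{lem:orient}(ii), some source reaches $v$. Among such sources choose $s$ so that its path $R$ to $v$ contains as few agents lying on a cycle as possible. The length of $R$ is even.

Let $y$ be in an even position on $R$. Suppose that the other source $s'$ reaches $y$, and let $R'$ be the path from $s'$ to $v$. We claim that $y$ lies on $R'$. If not, $s'$ reaches $y$ only after $v$, so $y$ and $v$ lie on a common cycle. The paths $R$ and $R'$ meet this cycle in segments ending at $v$. By the choice of $s$, the first segment is contained in the second, so $y$ lies on $R'$ after all. Since $R'$ has even length, $\dist(s',y)$ is even.

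Thus $\sigma^y(e^*)>0$ whether or not $s'$ reaches $y$, and $y$ is decreasing. Now take the first $y$ in an even position on $R$ with $x_{p(y)}=0$. It is the last agent of the trail from $s$, and $p(y)$ is a candidate.
\end{proof}

\subsection{Monotonicity Along Trails}

We follow the algorithm in half steps. A \emph{configuration} is a pair $(p,x)$, where $p$ is the pointer map of a state and $x$ is the vertex before or after the cardinal pivot from that state. In both cases $x$ is supported on $U$. Cardinal pivots change only $x$, and ordinal pivots change only $p$. Trails are defined for configurations exactly as above. A \emph{stage} is a maximal sequence of consecutive configurations with the same active edge $e^*$ and the same value $x_{e^*}$.

The \emph{level} of $v$ in a configuration is the pair $(p(v),-x_{p(v)})$, ordered lexicographically with better columns higher. So the level of $v$ rises when its pointer improves, or when its pointer stays the same and loses value. The next lemma is a version of the classical fact that partners have opposite preferences between two stable matchings~\cite{GI}.

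\begin{lemma}\label{lem:compare}
Let $\kappa=(p,x)$ and $\kappa'=(q,x')$ belong to the same stage. Let $V^+$ and $V^-$ be the sets of agents whose level is, respectively, higher and lower in $\kappa'$ than in $\kappa$. Let $p(v)$ be an edge with other end $w$.
\begin{enumerate}
\item[(i)] If $v\in V^-$, then $w\in V^+$.
\item[(ii)] If $v\in V^+$ and $x_{p(v)}>0$, then $w\in V^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\delta=x'-x$ is supported on $F$, which is the same set for both configurations. Let $\delta_j>0$. By (S2) for $\kappa$ and (S1) for $\kappa'$, some $y\in j$ has $q(y)\preceq_y j\preceq_y p(y)$. Either $q(y)\prec_y p(y)$, or both pointers equal $j$. In both cases $y\in V^-$. Symmetrically, a column with $\delta_j<0$ meets $V^+$. Since $A\delta=0$,
\[
\sum_j\delta_j\bigl(|j\cap V^+|-|j\cap V^-|\bigr)=0 .
\]
Columns have at most two elements, so every term is at most zero, and hence every term is zero. Therefore each column with $\delta_j\neq0$ has one end in $V^+$ and one in $V^-$.

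Under the hypothesis of (ii) we have $\delta_{p(v)}<0$, and the claim follows. For (i), if $q(v)=p(v)$ then $\delta_{p(v)}>0$, and the claim follows again. Otherwise $q(v)\prec_v p(v)$. Then (S2) for $\kappa'$ and (S1) for $\kappa$ give $q(w)\succeq_w p(v)\succ_w p(w)$, so $w\in V^+$.
\end{proof}

Given a trail and two configurations, we say that an agent of the trail \emph{retreats} from the first configuration to the second if its position is even and its level falls, or its position is odd and its level rises.

\begin{lemma}\label{lem:monotone}
Let $\kappa=(p,x)$ be a configuration, and let $\kappa'=(q,x')$ be a later one in the same stage.
\begin{enumerate}
\item[(i)] No agent on a trail of $\kappa$ retreats from $\kappa$ to $\kappa'$.
\item[(ii)] If the step after $\kappa$ is an ordinal pivot removing $p(v)$, and $v$ is on a trail of $\kappa$, then $q(v)\succ_v p(v)$.
\end{enumerate}
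\end{lemma}

\begin{proof}
Fix $\kappa'$ and use backward induction on $\kappa$. Let $\kappa^+=(p^+,x^+)$ be the successor of $\kappa$. We may use (i) for the pair $\kappa^+,\kappa'$, since it is trivial when $\kappa^+=\kappa'$. Fix a trail $y_0,\dots,y_h$ of $\kappa$.

\smallskip
\emph{Case 1: the step is a cardinal pivot.} We may assume $x^+\ne x$. As $x_{e^*}$ is unchanged, the state is singular. Let $Q$ be its even cycle. If the trail avoids $Q$, then neither the trail nor its levels change, and induction applies. Otherwise let $y_k$ be its first agent on $Q$, so that $y_k,\dots,y_h$ all lie on $Q$.

Decreasing and non-decreasing agents alternate on $Q$. By Lemma~\ref{lem:orient}(ii), an agent $y_i$ on $Q$ is therefore decreasing exactly when $i$ is even. Hence no agent of the trail retreats from $\kappa$ to $\kappa^+$. It remains to exclude a retreat from $\kappa^+$ to $\kappa'$. The agents $y_0,\dots,y_k$ still begin a trail in $\kappa^+$, so for them this follows by induction.

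Call an agent of $Q$ \emph{reversed} if, from $\kappa^+$ to $\kappa'$, its level falls and it is decreasing, or its level rises and it is not decreasing. Every non-decreasing agent $y$ of $Q$ has $x^+_{p(y)}>0$. By Lemma~\ref{lem:compare}, applied to $\kappa^+$ and $\kappa'$, the successor on $Q$ of a reversed agent is reversed. Since $y_k$ is not reversed, no agent of $Q$ is. This proves (i).

\smallskip
\emph{Case 2: the step is an ordinal pivot.} It has type (P), as the stage continues. Let $v,w$ and $g=p(w)$ be as in Section~\ref{sec:pointers}. Then $v$ is decreasing, $x_{p(v)}=0$ and $\nu(w)=v$. Only the levels of $v$ and $w$ change.

Suppose first that $v$ is not on the trail. Then neither is $w$. Indeed, otherwise $w=y_h$, and $h$ is even by maximality of the trail. This would give $\dist(y_0,v)=h+1$, contrary to Lemma~\ref{lem:orient}(ii). So the trail and its levels are unchanged, and induction applies.

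Now suppose that $v$ is on the trail. Its position is even by Lemma~\ref{lem:orient}(ii), and $x_{p(v)}=0$, so $v=y_h$. If $w$ is on the trail, then $w=y_{h-1}$. The level of $v$ rises and that of $w$ falls, so nobody retreats from $\kappa$ to $\kappa^+$. The agents $y_0,\dots,y_{h-1}$ still begin a trail in $\kappa^+$, so (i) holds for them by induction. It remains to show that $q(v)\succ_v p(v)$.

If $w$ is not on the trail, then $v$ keeps its position in $\kappa^+$, and induction gives $q(v)\succeq_v g\succ_v p(v)$. If $w=y_{h-1}$, induction gives $q(w)\preceq_w p^+(w)\prec_w g$. Then (S2) for $\kappa'$, applied to $g$, again gives $q(v)\succeq_v g\succ_v p(v)$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The vertices of the polytope are half-integral~\cite{Schrijver}. By Lemma~\ref{lem:orient}(i), each of the at most $m$ phases therefore has at most $2\|b\|_\infty+1$ stages. Assign each iteration to the stage of the configuration in which it starts.

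Consider an iteration from a regular state that is not the last iteration of its stage. Its cardinal pivot is degenerate, since $d_{e^*}>0$. By Lemma~\ref{lem:rule}, the leaving column is $p(v)$ for some $v$ on a trail. By Lemma~\ref{lem:monotone}(ii), the pair $(v,p(v))$ does not occur in this role again during the stage. The loop of an isolated agent never leaves, so there are at most $4m$ possible pairs. A stage thus has at most $4m+1$ iterations from regular states.

These split the remaining iterations of the stage into at most $4m+2$ groups, each of length at most $m$ by Lemma~\ref{lem:orient}(iii). The total number of iterations is at most
\[
m\,(2\|b\|_\infty+1)(4m+2)(m+1).
\]
Trails and candidates are computable in polynomial time.
\end{proof}

\section{Convergence on Network Hypergraphs Through a Perturbation}\label{sec:network}

\subsection{The Ordinal Matrix and the Perturbation}

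Root the tree at any node. For a node $\tau$, let $V_\tau$ be the set of arcs joining $\tau$ to its children. Split $V_\tau$ into the arcs entering $\tau$ and the arcs leaving $\tau$. If $\tau$ is not the root, let $X_\tau$ be the part whose arcs form a directed path with the parent arc of $\tau$. At the root, let $X_\tau$ be either part. Put $Y_\tau=V_\tau\setminus X_\tau$.

The \emph{top} of a column is the node of its path that is closest to the root. We use two immediate facts.
\begin{enumerate}
\item[(N1)] A column with top $\tau$ contains at most one arc of $X_\tau$ and at most one arc of $Y_\tau$.
\item[(N2)] A column that meets $V_\tau$ and has a different top contains the parent arc of $\tau$. It meets $V_\tau$ in a single arc, which lies in $X_\tau$.
\end{enumerate}

Number the agents in breadth-first order, so that each $V_\tau$ is an interval of numbers that comes after the parent arc of $\tau$. Within $V_\tau$, put $X_\tau$ before $Y_\tau$. The \emph{owner} of a column is its smallest agent. If the top of the column is $\tau$, its owner lies in $V_\tau$.

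Let $C$ be any consistent matrix whose first row orders the edges as follows. Edges with a larger owner have larger entries, and edges with the same owner are ordered by the owner's preference. This is compatible with consistency, since the edges containing agent~$1$ are those that it owns.

For the rest of this section put $b_v=1-2^{-v}$. By total unimodularity, the inverse of a basis matrix has entries in $\{0,\pm1\}$. So each basic variable equals its value for the right-hand side $\mathbf 1$, an integer, plus a nonempty signed sum of distinct powers $2^{-v}$. Such a sum has absolute value strictly between $0$ and $1$. It follows that the perturbed polytope is nondegenerate, and that each of its feasible bases is also feasible for $\mathbf 1$. The unique run for $b$ is therefore a valid run for $\mathbf 1$. We analyze this run.

\subsection{Pivoting}

In a given state, let $i$ be the owner of $e^*$ and let $\tau$ be its top. Every edge of $F$ has owner at least $i$. For a node $\rho$, let $A_\rho$ be the submatrix of $A$ with rows $V_\rho$ and columns $p(V_\rho)$, and let $b_\rho$ be the restriction of $b$ to $V_\rho$. The state is \emph{tidy} if the following hold.
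\begin{enumerate}
\item[(T1)] For every node $\rho$, the pointers of $V_\rho$ have top $\rho$. For every $v\le i$, we have $p(v)=\ell_v$.
\item[(T2)] The entering column is $e^*$, or else $i\in X_\tau$ and it is $p(w)$ for some $w\in X_\tau-i$.
\item[(T3)] For every node $\rho\ne\tau$, the matrix $A_\rho$ is nonsingular and $A_\rho^{-1}b_\rho>0$.
\end{enumerate}
The initial state is tidy, because all its pointers are loops.

\begin{lemma}\label{lem:frozen}
In a tidy state, the leaving column has top $\tau$.
\end{lemma}

\begin{proof}
Let $x'$ be the vertex after the cardinal pivot. We show that $x'_{p(v)}>0$ whenever $v\in V_\rho$ and $\rho\neq\tau$. If $V_\rho$ comes before $i$, then $v$ lies in no edge of $U$, and the claim is clear. So assume that $V_\rho$ comes after $i$. Then $\rho$ has a parent arc $a$.

For $y\in V_\rho$, let $r_y$ be the total $x'$-value of the columns that contain $y$ and have a top other than $\rho$. By (N2), the vector $r\ge0$ is supported on $X_\rho$, and $\sum_y r_y\le b_a$. The values of $x'$ on $p(V_\rho)$ form the vector $A_\rho^{-1}(b_\rho-r)$.

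Draw an arc from each $y\in V_\rho$ to the other element of $p(y)\cap V_\rho$, if there is one. This digraph is bipartite by (N1). It has no cycle, since an even cycle would make $A_\rho$ singular. Let $T$ be the set of agents that reach $v$ in it, including $v$. Define $\sigma_y=1$ for $y\in T$ on the same side as $v$, $\sigma_y=-1$ for $y\in T$ on the other side, and $\sigma_y=0$ elsewhere. Then $\sigma$ is the row of $A_\rho^{-1}$ indexed by $p(v)$. Hence
\[
x'_{p(v)}=\sigma\cdot b_\rho-\sigma\cdot r,\qquad\text{and}\qquad \sigma\cdot b_\rho>0\ \text{ by (T3)}.
\]
If $v\in Y_\rho$, then $\sigma\cdot r\le0$ and we are done.

If $v\in X_\rho$, write $\sigma\cdot b_\rho=k-\sum_y\sigma_y2^{-y}$, where $k$ is an integer. The smallest agent of $T$ lies in $X_\rho$, so the sum is positive. Since $\sigma\cdot b_\rho>0$, this forces $k\ge1$. All agents of $T$ are larger than $a$, so
\[
\sigma\cdot b_\rho>1-2^{-a}=b_a\ge\sigma\cdot r. \qedhere
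\]
\end{proof}

\begin{lemma}\label{lem:local}
In a tidy state with $i\in Y_\tau$, the leaving column is $\ell_i$. If $i\in X_\tau$, it is either $\ell_i$ or the pointer of an agent of $Y_\tau$.
\end{lemma}

\begin{proof}
By (T1), the columns of $U$ that meet $V_\tau$ are those of $U_\tau=p(V_\tau)\cup\{e^*\}$. By (T1) and (T3), the submatrix of $A$ with rows $V\setminus V_\tau$ and columns $p(V\setminus V_\tau)$ is block triangular and nonsingular. So any nonzero vector $\tilde d$ on $U_\tau$ that is annihilated by the rows $V_\tau$ extends to a nonzero multiple of $d$. We exhibit such a vector.

If $i\in Y_\tau$, then $e^*$ meets $V_\tau$ only in $i$. Let $\tilde d$ be $1$ on $e^*$ and $-1$ on $\ell_i$.

If $i\in X_\tau$, walk inside $V_\tau$, leaving $i$ along $e^*$ and leaving every other agent along its pointer. The walk either closes an even cycle, or ends with a column that has only one arc in $V_\tau$. Use the columns of the cycle in the first case, and all columns of the walk in the second. Let $\tilde d$ be $1$ on those along which the walk leaves $X_\tau$, and $-1$ on those along which it leaves $Y_\tau$. In the second case, also put $\tilde d_{\ell_i}=-1$.

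In every case, (T2) shows that $\tilde d$ is nonnegative on the entering column. So $d$ restricted to $U_\tau$ is a positive multiple of $\tilde d$. By Lemma~\ref{lem:frozen}, the leaving column is one on which $\tilde d$ is negative.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
We first show that a tidy state is followed by a tidy state, unless the algorithm stops.

Suppose that $\ell_i$ leaves and $i\ne1$. All edges of $U$ containing $i$ are owned by $i$, and $e^*$ is the worst of them. So the ordinal pivot has type (E), and the pointer of $i$ becomes $e^*$. The later edges owned by $i$ are worse for $i$ than $e^*$. By (S1) none of them can be the next active edge, so that edge has a smaller owner. Thus (T1) and (T2) persist.

Suppose that $i\in X_\tau$ and $p(y)$ leaves, where $y\in Y_\tau$. Then $y>i$. After a pivot of type (E), conditions (T1) and (T2) clearly persist. In a pivot of type (P), the column $g=p(w)$ contains $y$, so its top is $\tau$. By (T1) and (N1), $w\in X_\tau$ and $w>i$. The new pointer of $w$ lies in $F$ and contains $w$. Hence its top is $\tau$ and its owner is $w$. Again (T1) and (T2) persist.

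Only pointers of $V_\tau$ have changed, so (T3) needs checking only for $\rho=\tau$, when the next active edge has a different top. In that case the new feasible basis is the set of new pointers, and its only columns meeting $V_\tau$ are the pointers of $V_\tau$. Condition (T3) follows from the rows $V_\tau$ of this basis and from nondegeneracy.

To count iterations, fix an agent $w$ and consider the entering columns that it owns. While $i=w$, they enter as active edges, in strictly decreasing order of $\succ_w$. Further columns owned by $w$ enter only as new pointers of $w$ in pivots of type (P). This requires that $w$ belongs to some $X_\rho$ and that $\ell_w$ has left, at which moment $p(w)$ became the last of those active edges. By Lemma~\ref{lem:local}, $p(w)$ only gets worse from then on. So no column enters twice, and there are at most $n+m$ iterations.
\end{proof}

\begin{remark}\label{rem:special}
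For a marriage instance, take the tree to be a star rooted at its center and let $X_\tau$ be the set of men. With a suitable order of the men, the matrix of~\cite{FHS} is among those allowed here, and the bound $n+m$ implies their $O(n^2)$. For an arborescence we can take every $Y_\tau$ empty. By Lemma~\ref{lem:local}, each iteration then removes $\ell_i$ for a new agent $i$. This gives the bound of $n$ iterations proved in~\cite{CFHS}.
\end{remark}

\section{Limits of Scarf's Algorithm}

In this section $b=\mathbf 1$ again. All matrices have nonnegative entries, with $c_{v,\ell_v}=0$ and $c_{v,\ell_w}>6$ for $w\ne v$. Entries that are specified only by an interval are chosen arbitrarily in it, distinct within each row. An entry is \emph{near} $\theta$ if it lies in $(\theta-\frac13,\theta+\frac13)$.

\subsection{Utility Curves and Threshold Circuits}\label{sec:curve}

We say that a vector $u\ge0$ is \emph{supported} by a feasible basis $B$ if:
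\begin{enumerate}
\item[(U1)] every column $j$ has a row $v$ with $c_{v,j}\le u_v$;
\item[(U2)] $c_{v,j}\ge u_v$ for every row $v$ and every $j\in B-\ell_1$.
\end{enumerate}

In our instances, no edge containing agent~$1$ will appear in a visited basis, so $\ell_1$ never leaves. Consider a run that terminates after $N$ iterations, with bases $(B_t,D_t)$ for $0\le t\le N$, and let $u^t$ be the utility vector of $D_t$. Then $\ell_1\in D_N$, so $u^N_1=0$.

Join $u^t$ to $u^{t+1}$ by two segments. The first raises one coordinate, until it reaches the utility vector of $D_t\cap D_{t+1}=B_{t+1}-\ell_1$. The second lowers another coordinate. This is possible by Lemma~\ref{lem:scarf}. Every point on the two segments is at least $u^t$ or at least $u^{t+1}$, and is at most their common endpoint. It is therefore supported by $B_{t+1}$. The $2N$ segments form the \emph{utility curve}. We will always have $u^0_1>3$, and the \emph{tail} of the curve is the part from the last point with $u_1=3$ onwards. On the tail, $u_1\le 3$.

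A \emph{threshold circuit} is a set of gates, possibly with one extra signal called the \emph{source}. Each gate has one or two distinct inputs, which are other gates or the source, and each input has a threshold $\theta\in\{1,2\}$. Given nonnegative values $z$ of the gates and the source, an input is \emph{low} if its value is at most $\theta-\frac13$, and \emph{high} if its value is at least $\theta+\frac13$. The values are \emph{valid} if every gate $\gamma$ satisfies
\[
\text{all inputs of $\gamma$ are low}\ \Rightarrow\ z_\gamma\ge3,
\qquad
\text{some input of $\gamma$ is high}\ \Rightarrow\ z_\gamma=0 .
\]

For $L\ge2$, the circuit $\Gamma_L$ has source $\zeta_0$ and gates $\eta_1,\zeta_1,\dots,\eta_L,\zeta_L$. The gate $\eta_k$ reads $\zeta_{k-1}$ with threshold $1$. The gate $\zeta_k$ reads $\eta_k$ with threshold $1$ and $\zeta_{k-1}$ with threshold $2$.

\begin{lemma}\label{lem:double}
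Give the source of $\Gamma_L$ the value $u_1$, and give each gate a value that is the maximum or the minimum of a fixed set of coordinates of $u$. If these values are valid on the whole tail, then $N\ge2^{L-1}$.
\end{lemma}

\begin{proof}
Say that a signal \emph{alternates $K$ times} if there are $K+1$ successive points of the tail at which it is alternately $0$ and at least $3$, starting with either. The source alternates once.

If $\zeta_{k-1}$ has value $0$, then $\eta_k$ has value at least $3$, so $\zeta_k$ has value $0$. If $\zeta_{k-1}$ has value at least $3$, then $\zeta_k$ again has value $0$. Between two such points, $\zeta_{k-1}$ takes the value $\frac32$ by continuity. There $\eta_k$ has value $0$, and $\zeta_k$ has value at least $3$. So each level doubles the number of alternations, and $\zeta_L$ alternates $2^L$ times. Its value is monotone on each segment, so $2N\ge2^L$.
\end{proof}

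\subsection{When $C$ Is Not Consistent}

Fix a threshold circuit. Take a bipartite graph containing a matching that avoids agent~$1$ and has one edge $g_\gamma=\{\alpha_\gamma,\beta_\gamma\}$ for each gate $\gamma$. Call all other edges \emph{idle}. Define $C$ on the edges as follows.
\begin{itemize}
\item Idle edges have entries in $(0,\frac13)$ in every row.
\item Rows $\alpha_\gamma$ and $\beta_\gamma$ agree on all edges. In these rows $g_\gamma$ has an entry in $(3,4)$, and $g_\delta$ has an entry near $\theta$ if $\delta$ reads $\gamma$ with threshold $\theta$.
\item In row $1$, the edge $g_\delta$ has an entry near $\theta$ if $\delta$ reads the source with threshold $\theta$.
\item All remaining entries of the edges $g_\delta$ lie in $(4,5)$.
\end{itemize}
An ordinal basis contains no idle edge, since otherwise no edge $g_\delta$ would be dominated. Hence no basis visited by the algorithm contains an idle edge.

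\begin{lemma}\label{lem:cube}
Let $u$ be supported by a feasible basis $B$ without idle edges, and let $u_1\le3$. Give the source the value $u_1$, and put $z_\gamma=\max\{u_{\alpha_\gamma},u_{\beta_\gamma}\}$. Then these values are valid.
\end{lemma}

\begin{proof}
For each $\gamma$, the basis $B$ contains either $g_\gamma$ or both loops of its ends. It also contains the loop of every agent outside the matching. By (U2), all coordinates of $u$ are less than $4$.

If all inputs of $\gamma$ are low, then $c_{v,g_\gamma}>u_v$ for every $v\notin g_\gamma$. So (U1) gives $z_\gamma>3$. If some input is high, then $g_\gamma\notin B$ by (U2). So both loops are in $B$, and $z_\gamma=0$.
\end{proof}

For the hardness result we recall \textsc{Pure-Circuit}~\cite{DFHM}. An instance is a set of nodes, each of which is the output of exactly one gate. Each gate involves three distinct nodes and has one of the two types below. The task is to give every node a value in $\{0,1,\bot\}$ so that all gates are satisfied.
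\begin{itemize}
\item A \textsc{nor} gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and it must be $0$ if some input is $1$.
\item A \textsc{purify} gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.
\end{itemize}
This problem is PPAD-complete~\cite[Theorem~2.1]{DFHM}.

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
The graph may be the matching together with an isolated agent~$1$, or a complete bipartite graph with one extra agent on each side.

For (i), use the circuit $\Gamma_L$. Then $n\le4L+2$ and $u_1^0>4$. Lemmas~\ref{lem:double} and~\ref{lem:cube} give $N\ge2^{L-1}$ for every terminating run.

For (ii), membership in PPAD is proved in~\cite{Kintali}. Given a \textsc{Pure-Circuit} instance, we build a threshold circuit without a source, with a gate for each node. The output of a \textsc{nor} gate reads its two inputs with threshold $1$. For a \textsc{purify} gate, add two auxiliary gates that read its input with thresholds $1$ and $2$, respectively. Each output reads one of the auxiliary gates with threshold $1$.

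Decode $z=0$ as $0$, decode $z\ge3$ as $1$, and decode anything else as $\bot$. Valid values then satisfy every \textsc{nor} gate, and an input in $\{0,1\}$ of a \textsc{purify} gate is copied to both outputs. Any real value is low or high for at least one of the thresholds $1$ and $2$. So at least one output of each \textsc{purify} gate lies in $\{0,1\}$.

A dominating basis supports its own utility vector. It has no idle edge, so it contains $\ell_1$ and has $u_1=0$. By Lemma~\ref{lem:cube} it gives valid values. These can be computed from its vertex $x$ alone. Indeed, $g_\gamma$ is in the basis exactly when $x_{g_\gamma}=1$. In that case exactly one of the two loops is also in the basis, and $z_\gamma=\min\{c_{\alpha_\gamma,g_\delta}:x_{g_\delta}=1\}$. Otherwise $z_\gamma=0$.
\end{proof}

\subsection{A Consistent Matrix on an Interval Hypergraph}

We now simulate $\Gamma_L$ with a consistent matrix. The pivoting rule will be able to disable half of the agents, so we use several overlapping copies of the circuit. Put $q=2L$, and write the gates $\eta_1,\zeta_1,\dots,\eta_L,\zeta_L$ as $\gamma_1,\dots,\gamma_q$.

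\paragraph{Agents.}
Place $3q^2$ pairs of agents on a line, and put agent~$1$ at one end. Each pair $s$ consists of an agent $\alpha_s$ followed by an agent $\beta_s$. The first $q^2$ and the last $q^2$ pairs are padding. The middle pairs are indexed by $(i,j)\in[q]^2$ in lexicographic order.

There are $q+1$ copies of $\Gamma_L$. In copy $0$, the gate $\gamma_i$ is \emph{represented} by the $q$ agents $\alpha_{(i,1)},\dots,\alpha_{(i,q)}$. In copy $i\in[q]$, the gate $\gamma_k$ is represented by the single agent $\beta_{(i,q+1-k)}$. So the representatives of the inputs of a gate lie to its left in copy $0$, and to its right in the other copies.

\paragraph{Edges.}
Each pair $s$ forms an edge $h_s=\{\alpha_s,\beta_s\}$. Let $v$ represent a gate $\gamma$. For each way of \emph{selecting} one representative, in the same copy, of each input of $\gamma$ other than the source, create an edge that \emph{belongs} to $v$. If $v=\alpha_s$, this edge is an interval from an $\alpha$-agent of the left padding to $v$. If $v=\beta_s$, it is an interval from $v$ to a $\beta$-agent of the right padding.

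At most $q^2$ edges belong to $v$, so they can be chosen distinct. Each contains its selected agents. We also say that $\ell_v$ belongs to $v$, for all $v\ne1$. Every column belonging to $v$ is the disjoint union of $\{v\}$ and some edges $h_s$. In total $n=6q^2+1$ and $m=O(q^4)$.

\paragraph{The matrix.}
In a row $v\neq1$, the entries of the edges are as follows.
\begin{itemize}
\item An edge that selects $v$ for an input with threshold $\theta$ has an entry near $\theta$.
\item Edges belonging to $v$ have entries in $(3,4)$, and the edge $h_s$ containing $v$ has entry $4$.
\item Other edges containing $v$ have entries in $(4,5)$, and edges not containing $v$ have entries in $(5,6)$.
\end{itemize}
In row $1$, the edges $h_s$ have entries in $(5,6)$. An edge belonging to a representative of a gate that reads the source with threshold $\theta$ has an entry near $\theta$. All other edges have entries in $(4,5)$. The matrix is consistent with the preferences that it induces.

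\medskip
Fix a terminating run. We have $u^0_1>5$ and $u^N_1=0$. Let $t$ be the last index with $u^t_1>5$, so that $u_1^{t'}<5$ for all $t'>t$.

\begin{lemma}\label{lem:open}
One agent of each pair can be called \emph{open} and the other \emph{closed} so that the following hold for all $t'>t$. The basis $B_{t'}$ consists of $\ell_1$, all edges $h_s$, and one column belonging to each open agent. Every closed agent has utility $4$ in $D_{t'}$.
\end{lemma}

\begin{proof}
Since $u^t_1>5$, the set $D_t$ contains only loops and edges $h_s$. The same is true of $B_{t+1}\subseteq D_t+\ell_1$. So $u^{t+1}_v\le4$ for every $v\ne1$. Also $u_1^{t+1}<5$, so in $D_{t+1}$ the edge $h_s$ can be dominated only by one of its own two agents. Call such an agent closed. Its loop is not in $B_{t+1}$. As $B_{t+1}$ is a basis, it contains $h_s$ and the loop of the other agent, whom we call open. This proves the claim for $t'=t+1$.

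Assume the claim for some $t'<N$. The vertex of $B_{t'}$ is $1$ on $\ell_1$ and on the edges $h_s$, and $0$ elsewhere. The entering column $j$ has entry at least $4$ in every closed row, so it belongs to an open agent $v$. Let $f$ be the column of $B_{t'}$ that belongs to $v$. The difference of the incidence vectors of $j$ and $f$ is a combination of those of the edges $h_s$. So $f$ has ratio $0$ in the ratio test, and any other column with a negative entry in $d$ has a positive ratio. Thus $f$ leaves, and $B_{t'+1}$ has the stated form.

Closed rows dislike edges $h_s$, so the row that dislikes $f$ is an open agent or row~$1$. Let $g$ be its next column, as in Lemma~\ref{lem:scarf}. For an open agent, $g$ has entry less than $4$, because $B_{t'+1}$ contains a column belonging to that agent. For row~$1$, its entry is $u_1^{t'+1}<5$. In both cases $g$ is not an edge $h_s$. So the row that dislikes $g$ is not closed, and no closed agent changes its utility.
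\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Some copy of $\Gamma_L$ has an open representative for each gate. Indeed, if copy $0$ does not, then for some $i$ all agents $\alpha_{(i,j)}$ are closed. All agents $\beta_{(i,j)}$ are then open, and copy $i$ has the property. Fix such a copy. Give the source the value $u_1$, and let $z_\gamma$ be the minimum of $u_v$ over the representatives $v$ of $\gamma$ in this copy.

The tail starts on or after the segment that ends at $u^{t+1}$, and only $u_1$ changes on that segment. So every point $u$ of the tail is supported by a basis $B$ as in Lemma~\ref{lem:open}, and has $u_v=4$ for every closed $v$. By (U2), all its coordinates are at most $4$. We check that $z$ is valid at $u$.

Suppose all inputs of $\gamma$ are low, and let $v$ be an open representative of $\gamma$. Let $e$ be the edge belonging to $v$ that selects, for each input other than the source, a representative attaining the minimum. Then $c_{y,e}>u_y$ for all $y\neq v$, so (U1) gives $u_v>3$. Closed representatives have $u_v=4$. Hence $z_\gamma>3$.

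Suppose some input of $\gamma$ is high, and let $v$ be an open representative of $\gamma$. Every edge belonging to $v$ has an entry smaller than $u_y$ in some row $y$, namely the row it selects for that input, or row~$1$ if the input is the source. By (U2), no such edge is in $B$. So $\ell_v\in B$ and $z_\gamma=0$.

Lemma~\ref{lem:double} now gives $N\ge2^{L-1}$, while $n=24L^2+1$.
\end{proof}

\section{Conclusions and Future Work}

On graphs, consistency of the ordinal matrix is enough for Scarf's algorithm to have a polynomial implementation, and without it the algorithm can be exponential even on a cube. On network hypergraphs consistency is not enough, but a good order of the edges gives a linear number of iterations.

Several questions remain. We do not claim that the exponent in Theorem~\ref{thm:graph} is optimal, and it would be interesting to know whether some consistent matrix gives $O(m)$ iterations for roommates. The bound in that theorem is only pseudo-polynomial in the capacities, and we have not determined whether this is necessary. Finally, its pivoting rule is adaptive. We do not know whether a fixed perturbation can replace it, as one does in Theorem~\ref{thm:network}.

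\end{document}
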